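\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{citedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\pe{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Secants of $Y\times\pe^n$ with $\OO(1,2)$]{Secant varieties of $Y\times\pe^n$, $Y\subseteq\pe^m$, embedded by $\OO(1,2)$ are non-defective for $n\geq\max\{2m-4,1000\}$, with five kinds of exceptions}
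\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07; Secondary 14N05, 15A69}
\keywords{Secant varieties, Segre-Veronese varieties, non-defectivity}

\begin{abstract}
Let $Y\subseteq\pe^m$ be any irreducible non-degenerate variety of positive dimension. We determine the dimensions of all secant varieties of $Y\times\pe^n$ embedded by $\OO(1,2)$ for $n\geq\max\{2m-4,1000\}$. They are the expected ones unless $Y$ is a rational normal curve of even degree, a two-dimensional cone over such a curve, the Veronese surface, a smooth quadric surface or the plane. The term $2m-4$ cannot be replaced by $2m-5$. This extends a theorem of Dole\v z\'alek and Ken, which concerns $Y=\pe^m$ and has a cubic bound. The proof lets the points collide in clusters, which splits the problem into interpolation problems for quadrics. It uses no computer.
\end{abstract}

\maketitle
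\tableofcontents

\section{Introduction}

The dimensions of the secant varieties of a projective variety are predicted by a parameter count, and one would like to know when the prediction fails. For varieties of tensors, these dimensions determine the generic rank. The model answer is the classification of defective Veronese varieties by Alexander and Hirschowitz \cite{AH}.

For Segre-Veronese varieties, the difficulty lies in the factors of small degree. Galuppi and Oneto \cite{GO} used collisions of fat points to settle two factors of degrees at least three. Abo, Brambilla, Galuppi and Oneto \cite{ABGO} extended this to more factors. In arbitrary degrees, Blomenhofer and Casarotti \cite{BC} confined the possible defects to a short interval of ranks. In multidegrees such as $(1,1,2)$ and $(2,2)$ there are many defective examples, due to Catalisano, Geramita and Gimigliano \cite{CGG} and to Abo and Brambilla \cite{AB12}.

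Some results allow one factor to be an arbitrary variety $Y$. Ballico \cite{Bal} treated $Y\times\pe^1$, and Ballico, Bernardi and Ma\'ndziuk \cite{BBM} treated $Y\times\pe^2$, with degree at least two on the second factor. Both assume that $Y$ has large codimension and is itself non-defective.

In bidegree $(1,2)$, Abo and Brambilla \cite{AB09} settled the subabundant secant varieties of $\pe^m\times\pe^n$ for large $n$. Dole\v z\'alek and Ken added the superabundant ones by a computer-assisted induction, and obtained the following.

\begin{citedtheorem}[{\cite[Theorem 1.1]{DK}}]
Let $m\geq3$. Suppose $n\geq m^3-m-3$ if $m$ is even and $n$ is odd, and $n\geq\lceil(m^3-2m-5)/2\rceil$ otherwise. Then $\pe^m\times\pe^n$ embedded by $\OO(1,2)$ has no defective secant variety.
\end{citedtheorem}

We replace $\pe^m$ by an arbitrary subvariety $Y$, which may be singular or defective, and the cubic bound by a linear one. Let $X_{Y,n}$ denote $Y\times\pe^n$ embedded by $\OO(1,2)$ in $\pe^{(m+1)\binom{n+2}2-1}$.

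\begin{theorem}\label{thm:main}
Let $Y\subseteq\pe^m$ be an irreducible non-degenerate complex variety of dimension $d\geq1$, and let $n\geq\max\{1,2m-4\}$. If $d\geq3$, assume also $n\geq1000$. Then $\sigma_s(X_{Y,n})$ is defective exactly in the following cases.
\begin{enumerate}
\item $Y$ is a rational normal curve of even degree, a two-dimensional cone over such a curve, or the Veronese surface in $\pe^5$, and $s=(\lfloor m/2\rfloor+1)(n+1)-i$, where $1\leq i\leq n$ and
\[
\binom{i+1}2>(m+1)\binom{n+2}2-s(n+d+1).
\]
\item $Y$ is a smooth quadric surface and $s=2n+1$.
\item $Y=\pe^2$, $n\geq3$ is odd and $s=(3n+1)/2$.
\end{enumerate}
The codimension of $\sigma_s(X_{Y,n})$ is $\binom{i+1}2$ in case \textup{(i)}, and $1$ in cases \textup{(ii)} and \textup{(iii)}.
\end{theorem}

The inequality in (i) always holds for $i=1$. The defects of the smooth varieties in the list were known \cite{Abr,CGG,Ott,AB09}; the main content of the theorem is that the list is complete. The term $2m-4$ is optimal: for every even $m\geq6$ there is a further exception with $n=2m-5$ (Example~\ref{ex:sharp}).

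The condition $n\geq1000$ comes from our estimates, and we have not been able to remove it. It is automatic for $m\geq502$. Because of it, the case $Y=\pe^m$ of Theorem~\ref{thm:main} contains the theorem of \cite{DK} only for $m\geq13$.

Taking for $Y$ a Segre-Veronese variety gives a classification for any number of factors and any degrees, provided that one quadratic factor is large.

\begin{cor}\label{cor:SV}
Let $n_i,d_i\geq1$ for $i=1,\dots,k$, where $k\geq1$, and let $n\geq\max\{2\prod_i\binom{n_i+d_i}{d_i}-6,1000\}$. Then $\pe^{n_1}\times\dots\times\pe^{n_k}\times\pe^n$ embedded by $\OO(d_1,\dots,d_k,2)$ is defective if and only if $(n_1,\dots,n_k;d_1,\dots,d_k)$ is $(1;d_1)$ with $d_1$ even, $(2;2)$, $(1,1;1,1)$, or $(2;1)$ with $n$ odd.
\end{cor}

Our method is to let the $Y$-coordinates of the points collide in clusters at coordinate points. The span of the tangent spaces then splits into \emph{layers}, each a subspace of the space of quadrics. Splittings of this kind go back to \cite{AOP,Dra}, and for collisions we refer again to \cite{GO}. Usually a splitting loses some conditions to rounding. Here every pair of points in a cluster yields one extra condition, and we can choose the layer that receives it. This lets us fill the layers exactly.

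Section~\ref{sec:prelim} fixes notation and constructs the defects. Section~\ref{sec:clusters} introduces clusters and layers. Section~\ref{sec:low} proves Theorem~\ref{thm:main} for curves and surfaces, where all the exceptions occur, and Section~\ref{sec:high} proves it in higher dimension.

\section{Preliminaries}\label{sec:prelim}

\subsection{The varieties $X_{Y,n}$ and their secant varieties}

Let $U$ and $V$ be complex vector spaces, and put
\[
a=\dim U=m+1,\qquad b=\dim V=n+1,\qquad B=\dim S^2V=\tbinom{b+1}2.
\]
Throughout, $Y\subseteq\pe(U)$ is irreducible and non-degenerate of dimension $d$, and $T_uY\subseteq U$ is its affine tangent space at a smooth point $u$. For $u\in E\subseteq U$ and $v\in V$ put
\[
T(u,E,v)=E\otimes v^2+u\otimes vV\subseteq U\otimes S^2V.
\]
The affine tangent space of $X_{Y,n}$ at $(u,v)$ is $T(u,T_uY,v)$.

We view a form $F$ of bidegree $(1,2)$ as a linear map $u\mapsto F(u)$ from $U$ to the quadrics on $V$. It is \emph{singular} at $(u,v)$ if it annihilates the tangent space there. This means that $v$ lies in the kernel of $F(u)$ and that all quadrics in $F(T_uY)$ vanish at $v$.

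Let $I_s(Y)$ be the space of forms singular at $s$ general points, and let $\iota_s(Y)$ be its dimension. We write $\iota_s(Y,n)$ when $n$ varies. By Terracini's lemma, $\iota_s(Y)=\codim\sigma_s(X_{Y,n})$. It is at least $\max\{0,\vdim_s(Y)\}$, where
\[
\vdim_s(Y)=aB-s(b+d),
\]
and $\sigma_s$ is \emph{non-defective} when equality holds. We call $s$ \emph{critical} if $|\vdim_s(Y)|<b+d$. If the one or two critical secant varieties are non-defective, then all are, and we call $X_{Y,n}$ non-defective.

We use two classical results, both in \cite{Rus}. The first is that curves are never defective. Consequently, $h$ general tangent lines of $Y$ are independent whenever $d\geq1$ and $2h\leq a$. The second is Severi's theorem: a non-degenerate surface in $\pe^m$, $m\geq5$, with $\dim\sigma_2=4$ is a cone or the Veronese surface.

Specializing $s$ points to $Y\times\pe(H)$ for a hyperplane $H\subset V$ gives the usual inequality
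\begin{equation}\label{eq:horace}
\iota_{s+s'}(Y,n)\leq\iota_s(Y,n-1)+\dim R.
\end{equation}
Here $R$ is the space of bilinear forms that are singular at $s'$ general points of $Y\times\pe(V)$ and vanish at $s$ general points of $Y\times\pe(H)$.

Suppose $Y$ is a hypersurface and $s'=2$. Since $T_{u_1}Y+\langle u_2\rangle=U$, the bilinear forms singular at $(u_1,v_1)$ and $(u_2,v_2)$ are the forms on $U/\langle u_1,u_2\rangle\times V/\langle v_1,v_2\rangle$. No non-zero one vanishes on $Y\times\pe(H)$. So for hypersurfaces
\begin{equation}\label{eq:two}
\iota_{s+2}(Y,n)\leq\iota_s(Y,n-1)\qquad\text{if }s\geq(a-2)(b-2).
\end{equation}

\subsection{Defective examples}

\begin{lemma}\label{lem:lower}
Suppose $Y$ is parametrized by an affine space, and $A$ is a space of polynomials in the parameters such that any product of two elements of $A$ is a linear form on $Y$. Then $\iota_s(Y)\geq\binom{i+1}2$ for $s=b\dim A-i$ and $1\leq i\leq b$.
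\end{lemma}
\begin{proof}
The elements of $A\otimes V^*$ vanishing at the $s$ points form a space $N$ of dimension $i$, and their pairwise products lie in $I_s(Y)$. The elements of $A\otimes V^*$ vanishing on a general fibre $\{u\}\times\pe(V)$ form a space of dimension $b(\dim A-1)\leq s$, which therefore meets $N$ in zero. So a basis of $N$ restricts to independent linear forms on the fibre, and their products are independent.
\end{proof}

The lemma applies to a rational normal curve of degree $2e$ and to all cones over it, with $\dim A=e+1$. It applies to the Veronese surface with $\dim A=3$. This gives the lower bound on the codimension in Theorem~\ref{thm:main}(i).

In case (ii), multiply two forms of multidegrees $(1,0,1)$ and $(0,1,1)$ through the $2n+1$ points of $\pe^1\times\pe^1\times\pe^n$. In case (iii), the secant variety lies in a Pfaffian hypersurface, see \cite{Ott} and \cite[Theorem 5.3]{AB09}. In both cases $\vdim_s(Y)\leq0<\iota_s(Y)$.

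\begin{example}\label{ex:sharp}
For $d=3$ and $m$ even, one computes
\begin{equation}\label{eq:sharp}
\vdim_s(Y)=\tfrac12b(b+5-2a)+3\qquad\text{for }s=\tfrac12mb-1.
\end{equation}
Let $Y$ be the cone with vertex a line over the rational normal curve of degree $m-2$. Lemma~\ref{lem:lower} gives $\iota_s(Y)\geq1$. If $n=2m-5$ and $m\geq6$, then \eqref{eq:sharp} equals $5-m<0$, so $X_{Y,n}$ is defective.
\end{example}

\subsection{Arithmetic considerations}\label{sub:arith}

Write $m-d=2h+\eta$ with $\eta\in\{0,1\}$. Given $s$, put
\[
t=hb,\qquad k=s-t,\qquad c=B-s,\qquad r=\vdim_s(Y).
\]
Since $t(b+1)=2hB$, we have
\begin{equation}\label{eq:r}
\begin{aligned}
r&=(d+1+\eta)B-k(b+d)-(d-1)t\\
&=(2+\eta)B+(d-1)c-k(b+1).
\end{aligned}
\end{equation}
The hypothesis $n\geq2m-4$ reads $b\geq2a-5$. If also $n\geq1000$, then $b+d\leq2n$.

\begin{lemma}\label{lem:arith}
Let $d\geq3$, let $n\geq\max\{2m-4,1000\}$ and let $s$ be critical. Then $s\leq0.51B$ and $k\geq b$. If $\eta=1$, then either $k\geq2b$, or $k=2b-1$ and $r\geq3$.
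\end{lemma}
\begin{proof}
We have $s<\frac{b+5}{2(b+3)}B+1\leq0.51B$ and $|r|<0.01B$. So \eqref{eq:r} gives $k\geq b$, and it gives $k\geq2b$ if $\eta=1$ and $d\geq4$. If $\eta=1$ and $d=3$, then $k=2b-1$ corresponds to the value of $s$ in \eqref{eq:sharp}. There $r\geq3$, so no smaller value is critical.
\end{proof}

\section{Clusters and layers}\label{sec:clusters}

All our upper bounds on $\iota_s$ rest on semicontinuity: replacing vectors by their limits cannot increase the dimension of their span.

\begin{lemma}\label{lem:collision}
For $j=1,\dots,g$, let $v_j\in V$, let $u_j=u+\eps^j\theta_j+O(\eps^{j+1})$, and let $E_j\ni u_j$ be subspaces tending to $E$ as $\eps\to0$. Then the limit of $\sum_jT(u_j,E_j,v_j)$ contains
\[
E\otimes v_j^2,\qquad u\otimes v_jV,\qquad \theta_i\otimes v_iv_j\quad(i<j).
\]
\end{lemma}
\begin{proof}
The first two are clear. For $i<j$ the sum contains $u_i\otimes v_iv_j$ and $u_j\otimes v_iv_j$, and $\eps^{-i}(u_i-u_j)\to\theta_i$.
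\end{proof}

We call $v_1,\dots,v_g$ a \emph{cluster}, the $v_j^2$ its \emph{squares}, and the $v_iv_j$ with $i<j$ its \emph{edges}. The $g-i$ edges with a given first index $i$ form the $i$-th \emph{star}, with \emph{centre} $v_i$.

\begin{lemma}\label{lem:project}
For $i=1,\dots,h$, let $u_i$ be a smooth point of $Y$ and let $u_i\in\Theta_i\subseteq T_{u_i}Y$ with $\dim\Theta_i=2$. Let $\pi:U\to U/\sum\Theta_i$ be the projection and let $\bar Y$ be the closure of the image of $Y$. Then $\iota_{k+hb}(Y)$ is at most the dimension of the space of $F\in I_k(\bar Y)$ such that, for each $i$, the quadrics in $F(\pi T_{u_i}Y)$ vanish at $b$ further general points.
\end{lemma}
\begin{proof}
Choose an arc $\gamma$ in $Y$ through $u_i$ with tangent line $\pe(\Theta_i)$. Apply Lemma~\ref{lem:collision} to the points $(\gamma(\eps^j),v_j)$, where $v_1,\dots,v_b$ is a general basis of $V$. The limit contains $\Theta_i\otimes S^2V$ and all $T_{u_i}Y\otimes v_j^2$. The other $k$ tangent spaces map onto general tangent spaces of $X_{\bar Y,n}$.
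\end{proof}

\begin{example}\label{ex:curves}
Let $Y$ be a curve. If $m$ is odd, then $a/2$ tangent lines span $U$. Hence $\iota_{ab/2}(Y)=0=\vdim_{ab/2}(Y)$, and $X_{Y,n}$ is non-defective. In particular $\iota_b(\pe^1)=0$.

If $m$ is even, then $m/2$ tangent lines project $Y$ to a point. The quadrics singular at $b-i$ general points form a space of dimension $\binom{i+1}2$, so
\begin{equation}\label{eq:even}
\iota_{(m/2+1)b-i}(Y)\leq\tbinom{i+1}2\qquad(0\leq i\leq b).
\end{equation}
For $i=b$ the bound equals the virtual dimension. With Lemma~\ref{lem:lower}, this proves Theorem~\ref{thm:main} for rational normal curves.
\end{example}

Next we reduce every $Y$ to a standard model. Take a vector space with basis
\[
\mathcal B=\{e_0,\dots,e_{1+\eta},f_1,\dots,f_{d-1}\},
\]
let $x_i$ be the coordinate dual to $e_i$, and put $U_0=\langle f_1,\dots,f_{d-1}\rangle$. Let $Z_d$ be the whole $\pe^d$ if $\eta=0$, and the quadric $x_0x_2=x_1^2$ in $\pe^{d+1}$ if $\eta=1$. Let $J_d(k,t)$ be the space of $F\in I_k(Z_d)$ such that the quadrics in $F(U_0)$ vanish at $t$ further general points.

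\begin{lemma}\label{lem:model}
With the notation of Section~\ref{sub:arith}, if $k\geq0$ then $\iota_s(Y)\leq\dim J_d(k,t)$.
\end{lemma}
\begin{proof}
Put $\mu=m-d+1$. General linear forms $z=(z_1,\dots,z_{d-1})$ cut $Y$ in an irreducible curve spanning $\pe^\mu$. Near a general point of this curve, and in suitable linear coordinates, $Y$ is parametrized by $(1,\varphi_1,\dots,\varphi_\mu,z)$ with $\varphi_i=\tau^i+O(\tau^{i+1})+O(z)$. Substitute $(\eps\tau,\eps^{\mu+1}z)$ for $(\tau,z)$ and rescale the coordinates. The parametrization and its derivatives converge to those of $(1,\tau,\dots,\tau^\mu,z)$.

We may therefore replace $Y$ by the cone with vertex $\pe(U_0)$ over the rational normal curve of degree $\mu=2h+1+\eta$. Apply Lemma~\ref{lem:project} to $h$ tangent lines of this curve. Then $\bar Y=Z_d$ and $\pi T_{u_i}Y=U_0$.
\end{proof}

Put $E'=\langle e_0,e_1\rangle+U_0$ and, if $\eta=1$, also $E''=\langle e_1,e_2\rangle+U_0$.

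\begin{definition}
A \emph{plan} for $J_d(k,t)$ consists of a permutation $\alpha\mapsto\alpha^+$ of $\mathcal B$ without fixed points, with inverse $\alpha\mapsto\alpha^-$, and the following data. For each $\alpha\in\mathcal B$ there is a cluster of $k_\alpha\geq0$ general vectors, with $\sum k_\alpha=k$, and a space $E_\alpha\in\{E',E''\}$ containing $\alpha$ and $\alpha^+$. The \emph{layer} $W_\alpha\subseteq S^2V$ is spanned by
\begin{itemize}
\item the squares of all clusters $\gamma$ with $\alpha\in E_\gamma$, and the squares of the $t$ further points if $\alpha\in U_0$;
\item the spaces $vV$ for $v$ in its \emph{own} cluster $\alpha$;
\item the edges of its \emph{feeding} cluster $\alpha^-$.
\end{itemize}
A plan may also contain transfers. Let $\beta\in\mathcal B\cap E_{\alpha^-}$ differ from $\alpha$ and $\alpha^-$, and let $0\leq x\leq\binom{k_{\alpha^-}}2$. A \emph{transfer} of $x$ edges from $\alpha$ to $\beta$ moves stars of the \emph{donor} cluster $\alpha^-$ from the generators of $W_\alpha$ to those of $W_\beta$. It moves the first, second, \dots\ stars as long as their total size is at most $x$. If $y>0$ edges are still missing, it also moves the star of size $y$. Each layer sends at most one transfer and receives at most one.
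\end{definition}

\begin{lemma}\label{lem:plan}
For every plan, $\dim J_d(k,t)\leq\sum_\alpha\codim W_\alpha$.
\end{lemma}
\begin{proof}
If $\eta=0$, every tangent space of $Z_d$ is $E'$. If $\eta=1$, rescaling $e_1$ fixes $U_0$ and turns $Z_d$ into $x_0x_2=\eps x_1^2$. As $\eps\to0$, every pair $(u,E)$ with $u\in E\in\{E',E''\}$ is a limit of points with their tangent spaces. So in both cases we may replace the $k$ tangent spaces by any spaces $T(u,E,v)$ of this form.

For the $j$-th vector of the cluster $\alpha$, take $E=E_\alpha$ and $u=\alpha+\eps^j\theta_j$, where $\theta_j\in\mathcal B$ is the layer that gets the $j$-th star. By Lemma~\ref{lem:collision}, the limit of all the conditions contains $\bigoplus_\alpha\alpha\otimes W_\alpha$.
\end{proof}

Let $s_\alpha$ be the number of squares in the layer $\alpha$, and put $g=k_{\alpha^-}$ and $\nu=b-k_\alpha-g$. For $k_\alpha\leq b$, the spaces $vV$ span a space of dimension $k_\alpha b-\binom{k_\alpha}2$, which contains the squares of the own cluster. We therefore define the \emph{excess} of the layer as
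\begin{equation}\label{eq:excess}
\begin{aligned}
\delta_\alpha&=s_\alpha+k_\alpha n-\tbinom{k_\alpha}2+\tbinom g2-B\\
&=(s_\alpha-k_\alpha-g)-\nu g-\tbinom{\nu+1}2.
\end{aligned}
\end{equation}
By \eqref{eq:r}, $\sum\delta_\alpha=-r$. The \emph{final excess} $\delta'_\alpha$ is obtained by adding the number of edges received and subtracting the number sent. We call the layer \emph{non-defective} if $\codim W_\alpha=\max\{0,-\delta'_\alpha\}$. If all layers are non-defective, and the final excesses are all $\geq0$ or all $\leq0$, then $\dim J_d(k,t)\leq\max\{0,r\}$.

\begin{lemma}\label{lem:layer}
Suppose the layer $\alpha$ has a feeding cluster of size $g$ and receives $l$ stars from a donor of size $g'$, where $l=g'=0$ if there is no donor. Suppose $k_\alpha+g'\leq b$. Let $\sigma$ be the number of its squares that come from none of these three clusters. The layer is non-defective in each of the following cases.
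\begin{enumerate}
\item $k_\alpha+g+l<b$, or $l=0$ and $k_\alpha+g\leq b$.
\item $\sigma\geq g+l(b-k_\alpha-g')$, and either $\delta'_\alpha=0$, or $\delta'_\alpha>0$ and $k_\alpha+g\leq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the layer sends a transfer, discard from the feeding cluster the centres of the initial run of stars sent; these now contribute only squares. This leaves $\bar g\leq g$ vectors. They carry all the retained edges, and at most $g$ of their edges are missing.

(i) We prove this with $\bar g$ in place of $g$. Let $A\subseteq V$ be spanned by the own cluster and the $l$ centres. The own and donor clusters are part of a basis of $V$. In this basis the received edges and the squares of the centres are distinct monomials in $AV$. So they are independent modulo the spaces $vV$ of the own cluster.

Now work in $S^2V/AV=S^2(V/A)$. The $\bar g$ vectors are independent in $V/A$, so their squares and edges are independent. If $l\geq1$, then $\bar g<\dim V/A$, so their span has codimension at least $\dim V/A\geq g'-l$. Hence the squares of the other $g'-l$ donor vectors, which are general, are independent modulo this span. All generators listed so far are thus independent. Each remaining generator is the square of a new general vector, and raises the dimension until the layer is full.

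(ii) If $\delta'_\alpha>0$, delete received edges, starting from the last star, until the excess is zero or none is left. In the second case the layer is full by (i). The inequality for $\sigma$ persists when $l$ decreases. So we may assume that the final excess is zero, that the first $l-1$ received stars are the first stars of the donor, and that the last one is non-empty. If $x$ edges are received, the vanishing of the excess gives
\[
\tbinom{b-k_\alpha+1}2-\tbinom{\bar g+1}2\geq\sigma-g+g'+x.
\]
Hence $\bar\nu=b-k_\alpha-\bar g\geq0$, and the left side equals $\sum_{i=0}^{\bar\nu-1}(b-k_\alpha-i)$. Suppose $l\geq1$ and $\bar\nu\leq l$. Then $g'+x>\sum_{i=0}^{\bar\nu-1}(g'-i)$, and so $\bar\nu(b-k_\alpha-g')>\sigma-g$, contrary to the hypothesis. Thus $l=0$ or $l<\bar\nu$, and the proof of (i) applies.
\end{proof}

\begin{example}\label{ex:plane}
For $Y=\pe^2$, use a $3$-cycle and no transfers. Formula \eqref{eq:excess} gives
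\[
\begin{array}{c|c|c}
b&\text{cluster sizes}&\text{excesses}\\\hline
2w+1&(w,w,w)&(-1,-1,-1)\\
2w+1&(w+1,w,w)&(w,w,0)\\
2w&(w,w-1,w-1)&(-1,-2,-w-1)\\
2w&(w,w,w-1)&(0,w-1,-1)\\
2w&(w,w,w)&(w,w,w)
\end{array}
\]
and Lemma~\ref{lem:layer}(i) applies to all layers. So the only possible defect is at $s=3b/2-1$, where $\iota_s\leq1$, and $\iota_s=0$ for $s\geq3b/2$. For $b=2$ and $s=2$ the virtual dimension is $1$, so there is no defect. This recovers the known case $Y=\pe^2$ of Theorem~\ref{thm:main}.
\end{example}

\section{Strategy for curves and surfaces}\label{sec:low}

The degeneration in Lemma~\ref{lem:model} can turn a curve or a surface into one of the exceptions. In this section we therefore project $Y$ itself.

\subsection{Curves}

\begin{lemma}\label{lem:conic}
Let $C\subset\pe^{2h+2}$, $h\geq1$, be an irreducible non-degenerate curve. If its projection from $h$ general tangent lines is a conic, then $C$ is a rational normal curve.
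\end{lemma}
\begin{proof}
Let $\mathfrak d$ be the system of hyperplane sections on the normalization of $C$, and let $P=y_0+\dots+y_h$ be a sum of general points. Their tangent lines are independent, so there is a unique $H_P\in\mathfrak d$ with $H_P\geq2P$. These divisors form a subvariety of $\mathfrak d$ of dimension $h+1$.

Near a general member of this family the multiplicities of the points are constant. Differentiating local equations shows that every divisor in the projective tangent space at $H_P$ contains $H_P-(H_P)_{\rm red}\geq P$. By dimension, this tangent space consists of all members of $\mathfrak d$ containing $P$. The system $\mathfrak d(-P)$ has no base points, because a general hyperplane section is reduced and any $2h+2$ of its points are independent \cite[Chapter III]{ACGH}. Therefore $H_P=2P+R$, with $R$ reduced and disjoint from $P$.

Let $\Lambda_i$ be the span of the tangent lines at the $y_j$ with $j\neq i$. Under the projection from $\Lambda_i$, the divisor $H_P$ comes from a tangent line of a conic. So it has even multiplicities away from $\Lambda_i$, and every point of $R$ lies over $\Lambda_i$. Since $\bigcap\Lambda_i=\emptyset$, we get $R=0$ and $\deg C=2h+2$.
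\end{proof}

\begin{prop}\label{prop:curves}
If $Y$ is a curve other than a rational normal curve of even degree, then $X_{Y,n}$ is non-defective for all $n\geq1$.
\end{prop}
\begin{proof}
By Example~\ref{ex:curves} we may assume $m=2h+2$. Projection from $h$ general tangent lines gives a plane curve $\bar Y$ with $\iota_{k+hb}(Y)\leq\iota_k(\bar Y)$, and the two virtual dimensions agree. By Lemma~\ref{lem:conic} we may thus assume that $Y$ is a plane curve of degree at least $3$.

First let $b=2w$. Take three general points of $Y$ as a basis $u_1,u_2,u_3$ of $U$, with dual coordinates $x_i$. Choose tangent directions $\theta_i=\sum_{j\neq i}\theta_{ij}u_j$ at these points, and put $\theta_{ii}=0$. Write
\[
V=\{(y_1,y_2,y_3)\in(\mathbb C^w)^3:y_1+y_2+y_3=0\},\qquad V_i=\{y_i=0\}.
\]
Let $w$ points collide along $Y$ at $u_i$, with cluster a basis of $V_i$. By Lemma~\ref{lem:collision} the limit contains $u_i\otimes V_iV$ and $\theta_i\otimes S^2V_i$. A form annihilating these spaces is $\sum x_iQ_i(y_i)$, where the quadrics $Q_i$ on $\mathbb C^w$ satisfy $\sum_j\theta_{ij}Q_j=0$ for all $i$.

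The tangent lines at $u_1$ and $u_2$ are $\ell_1=\theta_{13}x_2-\theta_{12}x_3$ and $\ell_2=\theta_{23}x_1-\theta_{21}x_3$, and their chord is $x_3$. Up to a scalar, the function $\ell_1\ell_2/x_3^2$ does not depend on $u_3$. It is not constant on $Y$, since $Y$ is not a conic. Its logarithmic derivative at the general point $u_3$ in the direction $\theta_3$ is $-\det(\theta_{ij})/(\theta_{12}\theta_{21})$. So the determinant is non-zero, and $\iota_{3w}(Y)=0=\vdim_{3w}(Y)$.

Now let $b=2w+1$, so that $\iota_{3w}(Y,n-1)=0$. By \eqref{eq:two}, $\iota_{3w+2}(Y,n)=0$. The bilinear forms singular at one point form a space of dimension $2b-1$, and those vanishing on $Y\times\pe(H)$ form a line in it. So $3w$ general points of $Y\times\pe(H)$ impose independent conditions, and \eqref{eq:horace} gives $\iota_{3w+1}(Y,n)\leq w+1=\vdim_{3w+1}(Y)$.
\end{proof}

\subsection{Surfaces}

\begin{prop}\label{prop:P3}
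Let $Y\subset\pe^3$ be a surface and $n\geq1$. Then $\sigma_s(X_{Y,n})$ is non-defective for $s\neq2b-1$. Moreover $\iota_{2b-1}(Y)\leq1$, and $\iota_{2b-1}(Y)=0$ if $\deg Y\geq3$.
\end{prop}
\begin{proof}
For $b=1$ we have $(\iota_0,\iota_1,\iota_2)=(4,1,0)$. By \eqref{eq:two} and induction, $\iota_{2b-2}\leq4=\vdim_{2b-2}$, $\iota_{2b-1}\leq1$ and $\iota_{2b}=0$.

For the last claim it suffices, again by \eqref{eq:two}, to treat $b=2$. Three general points of $Y$ lie on a general plane $\ell=0$. By Proposition~\ref{prop:curves} for this plane section, every $F\in I_3(Y)$ equals $\ell Q$ for a binary quadric $Q$. The plane is transversal to $Y$ at the three points, so $Q$ has three zeros and vanishes.
\end{proof}

\begin{prop}\label{prop:surfaces}
Theorem~\ref{thm:main} holds for $d=2$.
\end{prop}
\begin{proof}
For $m\leq3$, combine Example~\ref{ex:plane} and Proposition~\ref{prop:P3} with the lower bounds of Section~\ref{sec:prelim}. Let $m=2+2h+\eta$ with $h\geq1$.

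A general tangent plane and $h$ general tangent lines of $Y$ are independent. Indeed, the projection $Y'\subseteq\pe^{m-3}$ from the plane is non-degenerate, and the lines map to general tangent lines of $Y'$. So Lemma~\ref{lem:project}, applied to $h$ general tangent lines, gives a surface $\bar Y\subseteq\pe^{2+\eta}$, and each $\pi T_{u_i}Y$ is spanned by one non-zero vector $w_i$. Let $Y_i\subseteq\pe^{1+\eta}$ be the projection of $\bar Y$ from $w_i$.

Impose the $t=hb$ extra conditions one at a time. Each lowers the dimension, unless all remaining forms have $F(w_i)=0$, in which case they lie in $I_k(Y_i)$. We know that $\iota_k(\bar Y)\leq\max\{1,\vdim_k(\bar Y)\}$, and $\vdim_k(\bar Y)-t=r$ by \eqref{eq:r}. Therefore, for $k\geq0$,
\begin{equation}\label{eq:surf}
\iota_s(Y)\leq\max\{0,r,\iota_k(Y_1),\dots,\iota_k(Y_h)\}.
\end{equation}

A critical $s$ is at least $\lfloor a(b-1)/2\rfloor$, so $k\geq\lfloor((3+\eta)b-a)/2\rfloor$. Since $b\geq2a-5\geq a+\eta$, we get $k\geq b$ if $\eta=0$, and $k\geq3b/2$ if $\eta=1$. By Examples~\ref{ex:curves} and~\ref{ex:plane} and Proposition~\ref{prop:curves}, $\iota_k(Y_i)=0$ unless $Y_i$ is a conic. So if no $Y_i$ is a conic, $X_{Y,n}$ is non-defective.

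Suppose $Y_i$ is a conic, so that $\eta=1$ and $m\geq5$. It is the projection of $Y'\subseteq\pe^{2h}$ from $h-1$ general tangent lines. Such a projection of a surface is a surface, as we saw above. Thus $Y'$ is a curve, and $\dim\sigma_2(Y)=4$ by Terracini's lemma. By Severi's theorem, $Y$ is the Veronese surface or a cone over a curve $C\subset\pe^{2h+2}$. In the second case $Y_i$ is the projection of $C$ from $h$ general tangent lines, so $C$ is a rational normal curve by Lemma~\ref{lem:conic}.

For these surfaces all the $Y_i$ are conics. For $s=ab/2-j$ with $0\leq j\leq b$ we have $k=2b-j$. Then \eqref{eq:surf}, \eqref{eq:even} and Lemma~\ref{lem:lower} give $\iota_s(Y)=\max\{r,\binom{j+1}2\}$. This is $0$ for $j=0$. It is $r$ for $j=b$, because $b+3\geq a$. Hence there are no defects outside $1\leq j\leq n$.
\end{proof}

\section{Strategy in dimension at least three}\label{sec:high}

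Throughout this section $d\geq3$, $n\geq\max\{2m-4,1000\}$ and $s$ is critical. We use the notation of Section~\ref{sub:arith}. By Lemmas~\ref{lem:arith} and~\ref{lem:model}, it suffices to prove
\begin{equation}\label{eq:goal}
\dim J_d(k,t)\leq\max\{0,r\}.
\end{equation}

\subsection{Two threefolds}

\begin{prop}\label{prop:three}
Inequality \eqref{eq:goal} holds if $d=3$ and $h=0$.
\end{prop}
\begin{proof}
Let $\eta=0$. The critical values are $2b-4$ and $2b-3$. Use two $2$-cycles, with cluster sizes differing by at most one inside each cycle. For $s=2b-4$, give each cycle $b-2$ vectors. By \eqref{eq:excess}, every excess is $b-5-2g<0$. For $s=2b-3$, give the cycles $b-1$ and $b-2$ vectors. The excesses are $b-3-g\geq3$ in the first cycle and $b-4-2g\geq-3$ in the second. Transfer three edges from each layer of the first cycle to a different layer of the second. In both plans Lemma~\ref{lem:layer}(i) applies to all layers.

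Let $\eta=1$. Use the cycle $e_0\to e_1\to e_2\to f_1\to f_2\to e_0$, with $E_{e_1}=E_{e_2}=E''$ and $E_\alpha=E'$ otherwise. The critical values are $5w-5$ and $5w-4$ for $b=2w$, and $5w-3$ and $5w-2$ for $b=2w+1$. The table gives a plan for each, listing the layers in the order of the cycle.
{\small
\[
\begin{array}{c|l|l|l}
s&k_\alpha-w&\delta_\alpha&\text{transfers}\\\hline
5w-5&(-2,-1,1,-4,1)&(-6,-2,0,-11,4)&f_2\xrightarrow{4}e_1,\ e_1\xrightarrow{2}f_1\\
5w-4&(-1,-1,1,-4,1)&(w-4,w-3,0,-10,5)&e_0\xrightarrow{10}f_1\\
5w-3&(-2,-1,2,-4,2)&(-7,-w-2,0,-13,5)&f_2\xrightarrow{5}e_1\\
5w-2&(-1,-1,2,-4,2)&(w-4,-3,0,-12,6)&f_2\xrightarrow{3}e_1,\ e_0\xrightarrow{12}f_1
\end{array}
\]}%
The final excesses are all $\leq0$ in the first and third rows, and all $\geq0$ in the other two. Every layer has $\nu\geq0$. Every receiving layer has $\nu\geq3$, $l=1$ and $k_\alpha+g'\leq b$. So Lemma~\ref{lem:layer}(i) applies again.
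\end{proof}

\subsection{The case of few points}

\begin{prop}\label{prop:few}
Inequality \eqref{eq:goal} holds if $d\geq4$ and $s<2(d-2)b$.
\end{prop}
\begin{proof}
We arrange the layers in a line and let each pass its whole excess to the next.

\smallskip\noindent\emph{Step 1: estimates.} We claim that
\begin{equation}\label{eq:est}
s\geq2.49b,\qquad s\geq2b+d,\qquad s\leq0.46B,\qquad k\geq2b.
\end{equation}
From $s>(d+1)B/(b+d)-1$ we get $s\geq5(b-3)/2-1$ and $d\leq4s/b$. These give the first two bounds. If $d\leq b/9$, then $s<2b^2/9<0.46B$. Otherwise $s<\frac{9(b+5)}{20b}B+1\leq0.46B$. Finally $(d-1)c\geq2.1B$: use $c\geq0.54B$ for $d\geq5$, and $s<4b$ for $d=4$. So \eqref{eq:r} gives $k\geq2b$.

Put
\[
\kappa=\frac cn=\frac b2-\frac{s-b}n,\qquad q=\lceil\kappa\rceil,\qquad p=\Bigl\lceil\frac{B-k+b}n\Bigr\rceil.
\]
By \eqref{eq:est},
\begin{equation}\label{eq:pq}
0.27b\leq\kappa\leq q\leq\frac n2,\qquad q\leq p\leq\frac{b+1}2,\qquad b-2\kappa\leq\frac{2s}n-2.
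\end{equation}
In particular $p+q\leq b$ and $p-q\leq s/n$.

\smallskip\noindent\emph{Step 2: the clusters.} Let $L=d-1\geq3$. Use the cycles $e_0\to e_1\to e_0$ and $f_1\to\dots\to f_L\to f_1$. If $\eta=1$, insert $e_2$ between $f_{L-2}$ and $f_{L-1}$, give it a cluster of size $b-q$, and put $E_{f_{L-2}}=E_{e_2}=E''$. In all other cases put $E_\alpha=E'$. The clusters $e_0$ and $e_1$ have size $p$. The cluster $f_i$ has size $q_i$, where
\[
q_i=\lceil i\kappa\rceil-\lceil(i-1)\kappa\rceil\quad(i\leq L-3),\qquad q_{L-2}=q_L=q,\qquad q_{L-1}=q-j.
\]
The integer $j$ is chosen so that the sizes add up to $k$. Note that $q_i\in\{q-1,q\}$ for $i\neq L-1$.

Define three remainders in $[0,n)$ by
\[
\rho=qn-c,\qquad\rho_0=pn-(B-k+b),\qquad\rho_1=\lceil(L-3)\kappa\rceil n-(L-3)c.
\]
With $q_0=q$, formula \eqref{eq:excess} gives
\begin{gather*}
\delta_{e_0}=\rho_0+(1-\eta)b,\qquad\delta_{e_1}=\rho_0+b,\qquad\delta_{e_2}=0,\\
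\delta_{f_i}=q_in-c-\tbinom{q_i}2+\tbinom{q_{i-1}}2,
\end{gather*}
except that for $\eta=1$ one must add to $\delta_{f_{L-1}}$ the quantity
\begin{equation}\label{eq:big}
\tbinom{b-q}2-\tbinom q2=s-b-\rho.
\end{equation}
Since the excesses add up to $-r$,
\begin{equation}\label{eq:j}
jn=r+2\rho_0+\rho_1+(3-\eta)\rho+2b+\eta(s-2b).
\end{equation}
As $|r|<2n$, this gives $1\leq j\leq s/n+8$. So $(q-j)n\geq B-2s-8n>0$, and all cluster sizes are positive.

\smallskip\noindent\emph{Step 3: the transfers.} Put $r^\pm=\max\{0,\pm r\}$, and add $r^+$ further general squares to the layer $e_0$. By Lemma~\ref{lem:plan}, it suffices to make every layer equal to $S^2V$. The layer $e_2$, if present, is full by Lemma~\ref{lem:layer}(i). Order the others as
\[
e_0,\ f_1,\ e_1,\ f_2,\ f_3,\ \dots,\ f_L.
\]
Let each but the last transfer to its successor as many edges as make its own final excess zero. Then $f_L$ has final excess $r^-$. Every receiving layer lies in all the spaces $E_\alpha$ and differs from its donor. It remains to check the numbers of edges.

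For $i\leq L-2$ we have
\[
\delta_{f_1}+\dots+\delta_{f_i}=(q_1+\dots+q_i)n-ic+\tbinom q2-\tbinom{q_i}2\in[0,2n].
\]
Also $\delta_{e_0},\delta_{e_1}\in[0,2b]$ and $r^+\leq2n$. So every transfer except the last has between $0$ and $8b$ edges. The cluster $f_{L-1}$ is never a donor, so every donor has size $g'\geq q-1\geq0.269b$. Its first $32$ stars contain $32g'-528\geq8b$ edges. These transfers are therefore possible, with $l\leq32$.

The size of the last transfer is
\[
\xi=r^--\delta_{f_L}=\tbinom q2-\tbinom{q-j}2-\omega,\qquad\text{where }\omega=\rho-r^-<n.
\]
If $\omega\leq0$, then $\xi\geq0$. If $\omega>0$, then \eqref{eq:j} gives $jn\geq2\omega+2b$. Hence $j\geq3$, and $j\geq4$ when $\omega\geq n/2$. Since $3q-6\geq n/2$ and $4q-10\geq n$, again $\xi\geq0$.

If $\eta=0$, then $\xi\leq r^-+jn/2\leq r^-+(r+8b)/2\leq8b$, so this transfer is also possible with $l\leq32$. If $\eta=1$, its donor is $e_2$. In this case $\xi\leq\binom{b-q}2$ by \eqref{eq:big}, because $r^-<b+d\leq s-b$.

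\smallskip\noindent\emph{Step 4: the layers.} We apply Lemma~\ref{lem:layer}(ii). By \eqref{eq:pq}, every layer satisfies $k_\alpha+g'\leq b$, and every layer $f_i$ satisfies $k_\alpha+g\leq b$. We must verify $\sigma-g\geq l(b-k_\alpha-g')$.

For a layer $f_i$ we have $\sigma-g=s-(k_\alpha+g)-(g+g')$. If the donor is $e_2$, this is at least $s-2b\geq0$, while $b-k_\alpha-g'=0$. Otherwise $g+g'\leq b-q+p$, and
\[
\sigma-g\geq s-2b-\frac sn,\qquad b-k_\alpha-g'\leq b-2q+j+1\leq\frac{3s}n+7.
\]
Since $l\leq32$ and $n\geq1000$, it suffices that $0.903s\geq2b+224$. This follows from $s\geq2.49b$.

For the layers $e_0$ and $e_1$ we have $g=p$ and
\[
\sigma\geq q_1+\dots+q_L-q\geq(d-2)\kappa-j.
\]
The layer $e_0$ receives nothing, and for $e_1$ we have $b-k_\alpha-g'=b-p-q\leq2s/n-2$. So it suffices that $(d-2)\kappa\geq b/2+65s/n$. As $s<2(d-2)b$, this follows from
\[
(d-2)(\kappa-131)\geq b/2.
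\]
For $d\geq6$ this holds because $\kappa\geq0.27b$. For $d=4,5$ it holds because $s<6b$, so that $\kappa\geq b/2-6$.
\end{proof}

If $d\geq4$ and $h=0$, then $s<(d+2)b/2+1<2(d-2)b$. So Propositions~\ref{prop:three} and~\ref{prop:few} cover all cases with $h=0$. In particular, $X_{Z_{d'},n}$ is non-defective for $3\leq d'\leq d$.

\subsection{The case of many points}

\begin{prop}\label{prop:many}
Inequality \eqref{eq:goal} holds if $h\geq1$ and $s\geq2(d-2)b$.
\end{prop}
\begin{proof}
For $d'\geq2$, call a form $F$ on $Z_{d'}\times\pe^n$ \emph{regular} if the common zero locus of the quadrics $F(f_1),\dots,F(f_{d'-1})$ has codimension $d'-1$ in $\pe^n$. Consider the pairs consisting of a regular $F\in I_{k'}(Z_{d'})$ and $t'$ points of this locus. They form a set of dimension at most $\iota_{k'}(Z_{d'})+t'(n-d'+1)$. Projecting to $(\pe^n)^{t'}$ gives
\begin{equation}\label{eq:regular}
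\dim\{F\in J_{d'}(k',t'):F\text{ regular}\}\leq\iota_{k'}(Z_{d'})-(d'-1)t'.
\end{equation}
This set is stable under scaling and omits $0$, so it is empty if the right side is at most $0$.

Let $F\in J_d(k,t)$, and write $\dim F(U_0)=d'-1$. We bound the dimension of the set of such $F$ for each $d'$.

If $d'=1$, then $F\in I_k(Z_1)$, where $Z_1$ is a line or a conic. By Lemma~\ref{lem:arith} and Example~\ref{ex:curves}, this space has dimension at most $\max\{0,r\}$.

Let $d'\geq2$. Every tangent space of $Z_d$ contains $U_0$, so the quadrics in $F(U_0)$ vanish at $k+t=s$ general points. The quadrics of rank at most $2(d-2)$ form a cone of dimension at most $2(d-2)b\leq s$, and each general point lowers this dimension. So every non-zero member of $F(U_0)$ has rank at least $2d-3$. The union of their singular loci thus has codimension at least $2d-3-(d'-2)\geq d'-1$. Outside this union, a basis of $F(U_0)$ has independent differentials. Hence the zero locus of $F(U_0)$ has codimension $d'-1$.

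If $d'=d$, this says that $F$ is regular. Since $X_{Z_d,n}$ is non-defective, \eqref{eq:regular} and \eqref{eq:r} bound the dimension of these forms by $\max\{0,r\}$.

It remains to exclude $1<d'<d$. Here $F$ descends to a regular form on the projection $Z_{d'}$ of $Z_d$ from $K=U_0\cap\ker F$. The space $K$ varies in a Grassmannian of dimension $N=(d'-1)(d-d')\leq s$. Suppose such an $F$ exists for a general configuration in $(Z_d\times\pe^n)^k\times(\pe^n)^t$. Then, for some fixed $K$, it exists on an irreducible locally closed set $\Sigma$ of codimension at most $N$.

Project $\Sigma$ to the first $1,2,\dots,s$ factors in turn. At all but at most $N$ steps the dimension grows by the full dimension of the new factor. So $\Sigma$ dominates the product of some $s-N$ factors. It follows that $J_{d'}(k',t')$ contains a regular form for some $k'\leq k$ and $t'\leq t$ with $k'+t'=s-N$.

From $2(d-2)b\leq s\leq0.51B$ we get $d\leq0.13b$, and so $c\geq0.49B\geq(d-1)(b+d)$. By \eqref{eq:r}, lowering $d$ by one with $k,t$ fixed lowers the virtual dimension by $c$. Removing a point raises it by at most $b+d$. Therefore
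\begin{align*}
\vdim_{k'}(Z_{d'})-(d'-1)t'&\leq r-(d-d')c+N(b+d)\\
&\leq r-(d-d')(b+d)<0.
\end{align*}
We have $\iota_{k'}(Z_{d'})=\max\{0,\vdim_{k'}(Z_{d'})\}$ for $d'\geq3$. For $d'=2$, Example~\ref{ex:plane} and Proposition~\ref{prop:P3} give $\iota_{k'}(Z_2)\leq\max\{1,\vdim_{k'}(Z_2)\}$, and $t'\geq b-(d-2)\geq1$. In both cases the right side of \eqref{eq:regular} is at most $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Curves are covered by Example~\ref{ex:curves} and Proposition~\ref{prop:curves}, and surfaces by Proposition~\ref{prop:surfaces}. Let $d\geq3$ and let $s$ be critical. The case $h=0$ was settled above. If $h\geq1$ and $d=3$, then $a\geq6$ and so $s\geq2b$, and Proposition~\ref{prop:many} applies. If $h\geq1$ and $d\geq4$, then Proposition~\ref{prop:few} or Proposition~\ref{prop:many} applies.
\end{proof}

\begin{remark}
Massarenti and Mella \cite[Theorem 1.5]{MM} proved that an irreducible non-degenerate variety $X\subset\pe^N$ with non-degenerate Gauss map is $s$-identifiable if $\sigma_{s+1}(X)$ is non-defective and $(s+1)(\dim X+1)\leq N+1$. The Gauss map of $X_{Y,n}$ is generically injective. Indeed, the contractions of $T(u,T_uY,v)$ with $U^*$ span $vV$, which determines $v$, and its image modulo $U\otimes v^2$ determines $u$. So, in the range of Theorem~\ref{thm:main} and for $Y$ outside its list, a general point of $\sigma_s(X_{Y,n})$ has a unique decomposition whenever $(s+1)(n+d+1)\leq(m+1)\binom{n+2}2$.
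\end{remark}

\end{document}
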